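\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=teal,citecolor=teal,urlcolor=teal]{hyperref}

\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A polynomial bound for mutually touching cylinders]{A polynomial bound for mutually touching infinite cylinders in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
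We prove that a family of pairwise touching congruent infinite cylinders in $\R^d$ has at most $d^C$ members, where $C$ is an absolute constant.
The best previous bound, $4d\cdot 7^{2d-3}$, is due to Solymosi and Zahl.
\end{abstract}

\maketitle

\section{Introduction}

Littlewood \cite{Littlewood} asked how many congruent infinite cylinders in $\R^3$ can touch pairwise.
Passing to the axes gives a question that makes sense in every dimension: what is the largest number $N_d$ of lines in $\R^d$ whose pairwise distances all equal $1$?

In dimension three the answer is now known.
Boz\'oki, Lee, and R\'onyai \cite{BLR} showed that $N_3\geq 7$.
The upper bound $24$ of A.~Bezdek \cite{Bezdek} was lowered to $18$ by Koizumi \cite{Koizumi}, to $10$ by Dillon, Koizumi, and Luo \cite{DKL}, and to $9$ by H\"ofer \cite{Hofer}.
Finally, Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} gave a computer-assisted proof that $N_3=7$.
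Thus Koizumi's bound has no further room for improvement in $\R^3$, and what remains is the higher-dimensional problem, raised in \cite{DKL}; see also \cite[Question 10.1]{Li}.
Here the known estimates are
\[
2d-2\leq N_d\leq 4d\cdot 7^{2d-3}.
\]
The construction is from \cite{DKL}, and the upper bound was derived by Solymosi and Zahl \cite{SZ} from the Milnor--Thom theorem.
We replace the exponential bound by a polynomial one:

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property.
If $d\geq 3$ and $L_1,\dots,L_n$ are lines in $\R^d$ with $\dist(L_i,L_j)=1$ for all $i\neq j$, then $n\leq d^C$.
\end{theorem}

In particular, $\log N_d=\Theta(\log d)$.
The constant $C$ that we obtain is very large, so the theorem says nothing new in small dimensions.

The proof separates two regimes.
By a \emph{configuration} we mean a finite family of pairwise non-parallel lines at pairwise distance $1$.
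Let $P_{ij}$ be the point of $L_i$ nearest to $L_j$.
A configuration is \emph{$R$-sparse} if $\dist(P_{ij},L_k)\geq R$ for all distinct $i,j,k$.

\begin{theorem}\label{regimes}
There is a positive integer $C_1$ such that the following hold for every configuration in $\R^d$, $d\geq 3$.
\begin{enumerate}
\item A ball of radius $R\geq 1$ meets at most $Rd^{C_1}$ of its lines.
\item If it is $d^{C_1}$-sparse, then it has at most $d^{C_1}$ lines.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{regimes} by random sampling.
For (1), we attach to the lines a two-parameter family of Gaussian kernel matrices.
The distance condition makes their von Neumann entropy an approximate subsolution of the heat equation, and this forces a matrix that is essentially of rank $d^{O(1)}$ to have entropy comparable to $\log n$.
For (2), we show that the lines are nearly coplanar, and we take first and second differences of the exact distance condition.

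Some ingredients are borrowed.
Spectral information about matrices attached to the lines is the basis of \cite{Koizumi,DKL}.
As in \cite{SZ}, we first discard parallel lines and clear denominators in the distance formula.
Lemma \ref{convex} is a known result of Lieb \cite{Lieb} and Petz \cite{Petz}, and the formula for the derivative of the entropy is a form of the quantum de Bruijn identity of K\"onig and Smith \cite{KS}.
We also use the principle that perturbed identity matrices have high rank (see \cite{Alon}) and the semialgebraic Ramsey theorem of \cite{APPRS}.

Throughout, implied constants are absolute; in particular they do not depend on $d$.
For the letters $x,y,a,b,u,z$, a double subscript denotes a difference, as in $x_{ij}=x_i-x_j$.

\section{An entropy lemma}

For $n\times n$ matrices, $\circ$ denotes the entrywise product, $J$ is the all-one matrix, and $\langle H,H'\rangle=\tr(H^*H')$.
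We write $\ee[H]$ for the matrix with entries $e^{-H_{ij}}$.
A \emph{correlation matrix} is a Gram matrix of real unit vectors.
Correlation matrices are closed under $\circ$.
The matrix $(e^{-\|x_{ij}\|^2})_{i,j}$ is a correlation matrix, and it is positive definite if the points $x_i$ are distinct.

The \emph{entropy} of a positive semidefinite matrix $G$ of trace $1$ is $S(G)=-\tr(G\log G)\in[0,\log n]$.
For a positive definite matrix $G$ with eigenvalues $\lambda_1,\dots,\lambda_n$, put
\[
\gamma_G(H,H')=\int_0^1\sum_{k,l}\frac{\overline{H_{kl}}\,H'_{kl}}{\theta\lambda_k+(1-\theta)\lambda_l}\,d\theta,
\qquad \gamma_G(H)=\gamma_G(H,H),
\]
where the entries are taken in an orthonormal eigenbasis of $G$.
This is an inner product in $H,H'$.
The weight of the $(k,l)$ term is the divided difference of $\log$ at $\lambda_k,\lambda_l$.
Hence, for real symmetric $G,H,H',X$,
\begin{equation}\label{eq:log}
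\frac{d}{dh}\Big|_{h=0}\langle H,\log(G+hH')\rangle=\gamma_G(H,H'),
\qquad
\langle[X,\log G],[X,H]\rangle=\gamma_G([X,G],[X,H]).
\end{equation}

\begin{lemma}\label{convex}
The function $(G,H)\mapsto\gamma_G(H)$ is convex and invariant under simultaneous unitary conjugation.
For every correlation matrix $\Gamma$, we have $\gamma_{\Gamma\circ G}(\Gamma\circ H)\leq\gamma_G(H)$.
\end{lemma}

\begin{proof}
The integrand defining $\gamma_G(H)$ is the maximum over $W$ of
\[
2\operatorname{Re}\langle W,H\rangle-\theta\tr(GWW^*)-(1-\theta)\tr(GW^*W),
\]
which is linear in $(G,H)$. This gives the first sentence.
If $\Gamma$ is the Gram matrix of unit vectors $f_i$, then $\Gamma\circ W=V^*(W\otimes I)V$ for the isometry $V\colon e_i\mapsto e_i\otimes f_i$.
Hence $\Gamma\circ(WW^*)\succeq(\Gamma\circ W)(\Gamma\circ W)^*$, and likewise for $W^*W$.
So the displayed expression for $(\Gamma\circ G,\Gamma\circ H)$ at $W$ is at most the expression for $(G,H)$ at $\Gamma\circ W$.
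\end{proof}

Call a symmetric matrix $N$ with zero diagonal \emph{$(\Lambda,D)$-tame} if $N_{ij}=\langle\xi_i,\zeta_j\rangle$ for some vectors $\xi_i,\zeta_j\in\R^D$ of norm at most $\Lambda$.
The following lemma is used in both parts of Theorem \ref{regimes}.

\begin{lemma}\label{entropy}
Let $\Lambda\geq 1$ and $D\geq 2$.
Let $x_1,\dots,x_n\in\R^D$ be distinct, and let $y_1,\dots,y_n\in\R^D$ have norm at most $\Lambda$.
Suppose that there are orthogonal projections $\Pi_1,\dots,\Pi_4$ and $(\Lambda,D)$-tame matrices $N^1,\dots,N^4$ such that, for all $i,j$,
\begin{equation}\label{eq:hyp}
\Bigl|\,\|x_{ij}\|^2+\langle x_{ij},y_{ij}\rangle^2-\sum_{\alpha=1}^4\|\Pi_\alpha x_{ij}\|^2N^\alpha_{ij}\Bigr|\leq n^{-2}\|x_{ij}\|^2.
\end{equation}
Then $n\leq D^{C(\Lambda)}$, where $C(\Lambda)$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $n$ exceeds a large absolute constant.

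\emph{Step 1: the matrices.}
Let $N_{ij}=\langle\xi_i,\zeta_j\rangle$ be tame.
By appending one new coordinate for the $\xi_i$ and another for the $\zeta_i$, we may assume that all these vectors lie in $\R^{D+2}$ and have norm $\Lambda$.
Since $N_{ii}=0$, the vectors $(\xi_i\pm\zeta_i)/(\sqrt2\Lambda)$ are unit vectors.
By the symmetry of $N$, their Gram matrices $K_\pm$ satisfy
\begin{equation}\label{eq:tame}
N=\tfrac{\Lambda^2}{2}\bigl((J-K_-)-(J-K_+)\bigr).
\end{equation}
Let $K$ range over the eight matrices obtained in this way from $N^1,\dots,N^4$.
Put
\[
A_{ij}=\|x_{ij}\|^2,\qquad B_{ij}=\langle x_{ij},y_{ij}\rangle,\qquad Y_{ij}=\|y_{ij}\|^2.
\]
Fix $r\geq 400$, large in terms of $\Lambda$.
For $s\geq 0$ and $|t|\leq 10\sqrt s$, define
\[
G(s,t)=\frac{3J+I}{4n}\circ\ee\Bigl[sA+2tB+rY+r\sum_K(J-K)\Bigr],
\qquad G_0(s)=\frac1n\,\ee[sA/2].
\]
As $t^2\leq sr/4$, the matrix $sA/2+2tB+rY/2$ consists of squared Euclidean distances, and so does each $J-K$.
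Therefore, for each $K$,
\begin{equation}\label{eq:factor}
G=G_0\circ\ee[rY/2]\circ\ee[r(J-K)]\circ(\text{a correlation matrix}).
\end{equation}
Moreover $\tr G=1$, $G\succeq I/(4n)$, and $0\leq G_{ij}\leq e^{-sA_{ij}/2}/n$.
Write $S(s,t)=S(G(s,t))$.
Since $A$ and $B$ have zero diagonal, the partial derivatives $S_s,S_t,S_{tt}$ are bounded and decay exponentially in $s$, and $S\to\log n$ as $s\to\infty$, all uniformly in $|t|\leq 10\sqrt s$.

Choose an orthonormal basis of $\R^D$, and let $X_k$ be the diagonal matrix of the $k$-th coordinates of $x_1,\dots,x_n$.
Taking the commutator with $X_k$ multiplies the $(i,j)$ entry by the $k$-th coordinate of $x_{ij}$.
By \eqref{eq:log}, for $s>0$ we have
\[
\mathcal I(s):=\sum_k\gamma_{G_0}([X_k,G_0])=\langle\log G_0,A\circ G_0\rangle=2\frac{d}{ds}S(G_0(s)).
\]
So $\mathcal I$ does not depend on the basis, and $\int_0^\infty\mathcal I(s)\,ds=2\log n$.
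In the same way, $S_s=\langle\log G,A\circ G\rangle=\sum_k\gamma_G([X_k,G])\geq 0$.

\emph{Step 2: a differential inequality.}
We claim that, for $s>0$,
\begin{equation}\label{eq:three}
\begin{gathered}
\gamma_G([X_k,G])\leq\gamma_{G_0}([X_k,G_0]),\qquad
\gamma_G\bigl((J-K)\circ[X_k,G]\bigr)\leq\tfrac1r\gamma_{G_0}([X_k,G_0]),\\
\gamma_G(B\circ G)\leq\tfrac1r\,\mathcal I(s).
\end{gathered}
\end{equation}
The first inequality follows from \eqref{eq:factor} and Lemma \ref{convex}.
For the same reason, we may replace $G$ by $G_0\circ\ee[r(J-K)]$ in the second and by $G_0\circ\ee[rY/2]$ in the third.
If $m$ is a Poisson random variable with mean $r$, then
\[
\ee[r(J-K)]=\EE\,K^{\circ m},\qquad (J-K)\circ\ee[r(J-K)]=\EE\,(1-m/r)K^{\circ m}.
\]
As $\EE(1-m/r)^2=1/r$, Lemma \ref{convex} gives the second inequality.
If $g$ is a standard Gaussian vector in $\R^D$ and $U=\diag(e^{\mathrm i\sqrt r\langle g,y_j\rangle})_j$, then
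\[
G_0\circ\ee[rY/2]=\EE\,UG_0U^*,\qquad
\mathrm i\sqrt r\,B\circ G_0\circ\ee[rY/2]=\EE\,U\Bigl(\sum_kg_k[X_k,G_0]\Bigr)U^*.
\]
Convexity and unitary invariance now give the third inequality.

Differentiating $S_t=2\langle\log G,B\circ G\rangle$ by means of \eqref{eq:log}, we find
\[
S_s-\tfrac14S_{tt}=\langle\log G,(A+B\circ B)\circ G\rangle+\gamma_G(B\circ G).
\]
Let $A^\alpha_{ij}=\|\Pi_\alpha x_{ij}\|^2$, and use a basis extending a basis of the range of $\Pi_\alpha$.
By \eqref{eq:log}, the quantity $\langle\log G,A^\alpha\circ(J-K)\circ G\rangle$ is the sum of $\gamma_G([X_k,G],(J-K)\circ[X_k,G])$ over the basis vectors in that range.
By Cauchy--Schwarz and \eqref{eq:three}, its absolute value is at most $r^{-1/2}\mathcal I(s)$.
The entries of $\log G$ are at most $\log(4n)$ in absolute value, so \eqref{eq:hyp} and \eqref{eq:tame} yield
\[
S_s-\tfrac14S_{tt}\leq\Bigl(\frac{4\Lambda^2}{\sqrt r}+\frac1r\Bigr)\mathcal I(s)+\frac{\log(4n)}{n^3}\sum_{i,j}A_{ij}e^{-sA_{ij}/2}.
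\]
Since $r$ and $n$ are large, the integral of the right hand side over $s>0$ is at most $0.001\log n$.

\emph{Step 3: the initial entropy is large.}
For $|\omega|\leq 10$, put
\[
\Psi(\omega)=\frac1{\log n}\int_0^\infty S_s(s,\omega\sqrt s)\,ds,\qquad
\Phi(\omega)=\frac1{\log n}\int_0^\infty S_t(s,\omega\sqrt s)\,\frac{ds}{\sqrt s}.
\]
Steps 1 and 2, together with integration of $\frac{d}{ds}S(s,\omega\sqrt s)$, give
\[
\Psi\geq 0,\qquad \Phi'\geq 4\Psi-0.004,\qquad
\Psi(\omega)+\frac\omega2\Phi(\omega)=\Delta:=1-\frac{S(0,0)}{\log n}\leq 1.
\]
Hence $\Phi(10)\leq 0.2$ and $\Phi(-10)\geq-0.2$.
As $\Phi'\geq-0.004$, we get $|\Phi|\leq 0.3$ on $[-10,10]$.
Thus $\Psi\geq\Delta-0.15$ on $[-1,1]$, and
\[
0.6\geq\Phi(1)-\Phi(-1)\geq 8(\Delta-0.15)-0.008.
\]
It follows that $\Delta\leq 1/2$, that is, $S(0,0)\geq\frac12\log n$.

\emph{Step 4: an upper bound for the initial entropy.}
We can write
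\[
G(0,0)=\frac{3}{4n}\bigl(e^{-\|f_i\|^2/2}e^{-\|f_j\|^2/2}e^{\langle f_i,f_j\rangle}\bigr)_{i,j}+\frac{I}{4n}
\]
with $f_i\in\R^{9D+16}$ and $\|f_i\|^2\leq\rho:=2r\Lambda^2+8r$.
Expand $e^{\langle f_i,f_j\rangle}$ as a power series; each term contributes a positive semidefinite matrix.
The terms of degree at most $M=\lceil 9\rho\rceil$ sum to a matrix of rank at most $\ell=(9D+17)^M$.
Its trace is at least $\frac34\cdot\frac89=\frac23$, by Markov's inequality for Poisson variables with means $\|f_i\|^2$.
So the $\ell$ largest eigenvalues of $G(0,0)$ have sum at least $2/3$, which implies
\[
S(0,0)\leq\log 2+\log\ell+\tfrac13\log n.
\]
Comparing with Step 3, we obtain $n\leq(2\ell)^6$.
\end{proof}

\begin{lemma}\label{frames}
There is a positive integer $C_0$ with the following property.
Let $d\geq 3$, $m=d^{C_0}$, and $\delta=m^{-2}/2$.
Then there do not exist distinct points $x_1,\dots,x_m\in\R^2$ and linear maps $E_1,\dots,E_m\colon\R^2\to\R^d$ such that
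\[
\|E_i^TE_i-I\|\leq\delta,\qquad|\langle E_ix_{ij},E_jx_{ij}\rangle|\leq\delta\|x_{ij}\|^2\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
For such data, $\frac12\|(E_i-E_j)x_{ij}\|^2$ differs from $\|x_{ij}\|^2$ by at most $m^{-2}\|x_{ij}\|^2$.
If $e,f$ are the columns of $E_i-E_j$ and $x_{ij}=(p,q)$, then
\[
\|(E_i-E_j)x_{ij}\|^2=p^2\|e\|^2+q^2\|f\|^2+\tfrac{(p+q)^2}{2}\langle e,f\rangle-\tfrac{(p-q)^2}{2}\langle e,f\rangle.
\]
As functions of $(i,j)$, the quantities $\|e\|^2,\|f\|^2,\langle e,f\rangle$ form $(O(1),O(d))$-tame matrices.
So Lemma \ref{entropy} applies with all $y_i=0$, and gives a contradiction when $C_0$ is large.
\end{proof}

\section{Sparse configurations}\label{sec:sparse}

Fix $\eps=d^{-c}$, where $c$ is a sufficiently large absolute constant, and a $(1/\eps)$-sparse configuration in $\R^d$.
To \emph{refine} a set of $n$ indices means to replace it by a subset of size at least $\eps^{O(1)}n^{\Omega(1)}$.
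A set is \emph{large} if it has at least $\eps^{-C}$ elements, where the absolute constant $C$ is big enough for the boundedly many selections that follow.
Every contradiction below involves at most $\max(4d^2,d^{C_0})$ indices, so $c$ can be chosen before these exponents.
We use three standard facts.

\begin{itemize}
\item[(F1)] A sequence of non-zero reals $c_i$ can be refined so that it has constant sign and is \emph{flat} ($|c_j/c_i-1|\leq\eps$), \emph{falling} ($c_j/c_i\leq\eps$), or \emph{rising} ($c_j/c_i\geq 1/\eps$), the inequality holding for all $i<j$.
Indeed, keep the majority sign and sort the remaining $n$ numbers $|c_i|$ into the intervals $[(1+\eps)^k,(1+\eps)^{k+1})$.
Either one interval contains $\sqrt n$ terms, or $\sqrt n$ intervals are occupied.
In the second case, take one term from every $\lceil\eps^{-2}\rceil$-th occupied interval and apply the Erd\H{o}s--Szekeres theorem.

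\item[(F2)] Suppose that adjacency in a graph on $n$ points of $\R^k$ is defined by a Boolean combination of at most $k$ polynomial inequalities of degree at most $k$.
Then the graph has a clique or an independent set of size at least $n^{c_k}$, where $c_k>0$ depends only on $k$ \cite{APPRS}.

\item[(F3)] In $\R^{d-2}$ there are no $d$ unit vectors with pairwise inner products $O(\eps^{1/16})$, and no $d$ points with pairwise distances $1+O(\eps^{1/16})$.
Indeed, the Gram matrix of the vectors, or of the $d-1$ differences from one of the points, would be close to $I$ or to $(I+J)/2$, and hence non-singular.
\end{itemize}

We begin by showing that the configuration is nearly planar.

\begin{lemma}\label{coordinates}
After deleting two lines and applying an isometry, we can write
\[
L_i=\{(b_i-ta_i,\ t,\ u_i-tz_i)\mid t\in\R\}\subset\R\times\R\times\R^{d-2},
\]
where $\|u_i\|\leq 2$, $z_i=O(\eps)$, and, for $i\neq j$, we have $a_{ij}\neq 0$ and $1+|a_i|+|a_j|=O(\eps|b_{ij}|)$.
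Put
\[
t_{ij}=\frac{b_{ij}}{a_{ij}},\quad w_{ij}=t_{ij}z_{ij},\quad\nu_{ij}=u_{ij}-w_{ij},\quad\theta_{ij}=\frac{z_{ij}}{a_{ij}},\quad\psi_{ij}=a_j\theta_{ij}-z_j.
\]
Then $\|w_{ij}\|\leq 12$, and
\begin{equation}\label{eq:exact}
\bigl\langle\nu_{ij},(I+\theta_{ij}\theta_{ij}^T+\psi_{ij}\psi_{ij}^T)^{-1}\nu_{ij}\bigr\rangle=\dist(L_i,L_j)^2=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $L,L'$ be the deleted lines.
We may assume that $L=\R e_1$ and $L'\subset e_3+\R e_1+\R e_2$.
Let $P,P'$ be the points of $L_i$ nearest to $L,L'$.
The second and third components of $P$ have norm at most $1$.
The third component of $P'$ has norm at most $2$, so by sparseness its second component is at least $1/\eps-2$ in absolute value.
This gives the parametrization and the bounds on $z_i$ and $u_i$.

Suppose that $|a_i|\leq|a_j|$.
If $|a_j|\leq 1$, the point of $L_j$ with $t=0$ is within $|b_{ij}|+O(1)$ of $P$.
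If $|a_j|>1$, the point of $L_j$ with the same first coordinate as $P$ has $|t|\leq|b_{ij}/a_j|+1$, so it is within $O(|b_{ij}/a_j|+1)$ of $P$.
Since $\dist(P,L_j)\geq 1/\eps$, in both cases $1+|a_i|+|a_j|=O(\eps|b_{ij}|)$.

If $t,t'$ are the parameters of $P_{ij},P_{ji}$, then
\[
P_{ij}-P_{ji}=\bigl(b_{ij}-ta_{ij}-(t-t')a_j,\ t-t',\ u_{ij}-tz_{ij}-(t-t')z_j\bigr)
\]
is a unit vector.
Hence $|ta_{ij}|\geq|b_{ij}|/2>0$ and $\|tz_{ij}\|\leq 6$, so $a_{ij}\neq0$ and $\|w_{ij}\|\leq 12$.
Finally, the points of $L_i$ and $L_j$ with parameter $t_{ij}$ differ by $(0,0,\nu_{ij})$, and the two directions span the same plane as $(1,0,\theta_{ij})$ and $(0,1,\psi_{ij})$.
The left hand side of \eqref{eq:exact} is the squared distance from $(0,0,\nu_{ij})$ to this plane.
\end{proof}

Since $\theta_{ij}=w_{ij}/b_{ij}$, both $\theta_{ij}$ and $\psi_{ij}$ are $O(\eps)$.
So $1\leq\|\nu_{ij}\|\leq 1+O(\eps^2)$, and (F3) applied to the points $u_i$ shows that
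\begin{equation}\label{eq:small}
\text{there are no $d$ indices such that $w_{ij}=O(\eps)$ for every pair of them.}
\end{equation}

The approximate relation $\|\nu_{ij}\|\approx 1$ is not enough for our purpose, as the next example shows.

\begin{example}
Let $d=3$, and for $1\leq i\leq n$ take $u_i=0$, $b_i=K^i$, $z_i=K^{i-n-1}$, and $a_i=b_iz_i$.
As $K\to\infty$, we have $\theta_{ij},\psi_{ij}\to 0$ and $w_{ij}=(K^i-K^j)/(K^i+K^j)\to\pm1$.
Thus $\R^3$ contains arbitrarily many lines whose pairwise distances are arbitrarily close to $1$.
\end{example}

We therefore record how \eqref{eq:exact} varies with the indices.
Fix a \emph{base pair} $(i,j)$, and describe any pair $(k,l)$ by
\[
\tau=(\alpha,\beta,U,W)=\Bigl(\frac{a_{ki}}{a_{ij}},\frac{b_{ki}}{b_{ij}},u_{ki},t_{ij}z_{ki}\Bigr),\qquad
\tau'=(\alpha',\beta',U',W')=\Bigl(\frac{a_{lj}}{a_{ij}},\frac{b_{lj}}{b_{ij}},u_{lj},t_{ij}z_{lj}\Bigr).
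\]
Then
\begin{equation}\label{eq:nu}
\nu_{kl}=u_{ij}+U-U'-\frac{1+\beta-\beta'}{1+\alpha-\alpha'}\,(w_{ij}+W-W'),
\end{equation}
and
\[
\theta_{kl}=\frac{w_{ij}+W-W'}{b_{ij}(1+\alpha-\alpha')},\qquad
\psi_{kl}=(a_j+\alpha'a_{ij})\theta_{kl}-z_j-\frac{a_{ij}}{b_{ij}}W'.
\]
Regard the right hand sides as functions $\nu,\theta,\psi$ on the convex set where $\alpha,\beta,\alpha',\beta'$ have absolute value at most $1/4$ and $U,W,U',W'$ have norm at most $100$.
The coefficients $1/b_{ij}$, $a_j/b_{ij}$, $a_{ij}/b_{ij}$, $z_j$ are $O(\eps)$.
So, together with their first two derivatives, $\nu$ is $O(1)$ and $\theta,\psi$ are $O(\eps)$.
Put $\mathcal E=\|\nu\|^2-\langle\nu,(I+\theta\theta^T+\psi\psi^T)^{-1}\nu\rangle$.
On this set, \eqref{eq:exact} becomes
\begin{equation}\label{eq:E}
\|\nu_{kl}\|^2=1+\mathcal E(\tau,\tau'),\quad\text{where $\mathcal E$ and its first two derivatives are $O(\eps^2)$.}
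\end{equation}
Derivatives are measured in operator norm, so the constants do not depend on $d$.
If all variables other than $U'$ are set to zero, then $\mathcal E$ is a polynomial of degree at most $2$ in $U'$.

\begin{lemma}\label{scales}
\leavevmode
\begin{enumerate}
\item For each index $o$, the numbers $|a_{io}|,|b_{io}|,|t_{io}|$ $(i\neq o)$ lie in at most $\eps^{-O(1)}$ dyadic intervals $[2^k,2^{k+1})$.
\item There is an absolute constant $C$ such that every set of at least $(m/\eps)^C$ indices contains $m$ disjoint subsets of size $m$, called \emph{clusters}, with the following property: if $i,i'$ lie in one cluster and $j$ in another, then
\[
|a_{ii'}|\leq\eps|a_{ij}|,\qquad|b_{ii'}|\leq\eps|b_{ij}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: assertion (1) for $a$.}
If it fails, there is a large set of indices which can be ordered so that $a_{io}$ is falling.
Apply (F1) to $b_{io}$, to $t_{io}$, and to $b_{io}t_{io}$, and keep $m=4d^2$ indices, numbered $1,\dots,m$.
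For any $i,j$ among them, put $p=t_{io}/t_{jo}>0$ and $q=b_{jo}/b_{io}>0$.
For $i<j$, we have $pq=a_{jo}/a_{io}\leq\eps$ and
\[
w_{ij}=\frac{1-q}{1-pq}\,t_{io}z_{ij}=\frac{1-q}{1-pq}\,(w_{io}-pw_{jo}).
\]
Four cases are easy.
\begin{itemize}
\item If $t_{io}$ is flat, then $w_{ij}=w_{io}-w_{jo}+O(\eps)$, so the points $u_i-w_{io}$ contradict (F3).
\item If $b_{io}$ is flat, then $w_{ij}=O(\eps)$, contradicting \eqref{eq:small}.
\item If $t_{io}$ is falling, then $q\leq\eps$. Taking $i=1$ gives $t_{1o}z_{jo}=O(1)$ for all $j$. Hence $w_{ij}=O(\eps)$ for $1<i<j$, contradicting \eqref{eq:small}.
\item If $b_{io}$ is rising, then $p\leq\eps$ and $(1-pq)w_{ij}=(1-q)w_{io}+O(\eps)$. Taking $j=m$ gives $w_{io}=O(b_{io}/b_{mo})$. Hence $w_{ij}=O(\eps)$ for $i<j<m$, contradicting \eqref{eq:small}.
\end{itemize}
In the remaining case, $p,q\leq\eps$ for $i<j$, and so $\nu_{ij}=h_{ij}+qw_{io}+pw_{jo}+O(pq)$, where $h_{ij}=u_{ij}-w_{io}$.
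Use \eqref{eq:E} with base pair $(i,o)$, $\tau=0$, and $\tau'=(pq,q,u_{jo},pw_{jo})$.
Let $\mathcal E_i(U')$ be the restriction of $\mathcal E$ to the variable $U'$.
For $i<j$, we obtain
\begin{equation}\label{eq:chain}
\|h_{ij}\|^2-1-\mathcal E_i(u_{jo})+2q\langle h_{ij},w_{io}\rangle+2p\langle h_{ij},w_{jo}\rangle=O(\eps(p+q)).
\end{equation}
The left hand side makes sense for all $i,j$, and we use it to define a matrix $M$.
Note that $q/p=b_{jo}t_{jo}/(b_{io}t_{io})$.
If $b_{io}t_{io}$ is flat, let $M_{ij}$ be the left hand side divided by $q$.
If it is rising, omit the term with $p$ and divide by $q$.
If it is falling, omit the term with $q$ and divide by $p$.
In each case,
\[
M_{ij}=O(\eps)\quad(i<j),\qquad M_{ij}=O(1)\quad(i\geq j),\qquad M_{ii}\leq-1-\|w_{io}\|^2+O(\eps^2)\leq-\tfrac12,
\]
the last because $h_{ii}=-w_{io}$.

As a function of $j$, each row of $M$ is a linear combination of the monomials of degree at most $2$ in $u_j$ and the coordinates of $b_{jo}$, $b_{jo}u_j$, $z_{jo}$, $\langle u_j,z_{jo}\rangle$, all multiplied by the same factor $1/b_{jo}$ or $t_{jo}$.
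So $M$ has rank at most $2d^2=m/2$.
Its lower triangular part $M'$, including the diagonal, satisfies $\|M'\|=O(m)$ and $\|M-M'\|=O(m\eps)$.
Thus at least $m/2$ singular values of $M'$ are $O(m\eps)$, and
\[
2^{-m}\leq|\det M'|\leq\bigl(O(m^2\eps)\bigr)^{m/2}.
\]
This is a contradiction, as $c$ is large.

\emph{Step 2: clusters for $a$ alone.}
Order the given indices by $a_i$ and cut them into $m$ consecutive blocks of nearly equal size.
In a block with end indices $o,o'$, classify the other indices $i$ by the intervals $[(1+\eps)^k,(1+\eps)^{k+1})$ containing $|a_{io}|$ and $|a_{io'}|$.
By Step 1 there are $\eps^{-O(1)}$ classes, so one class has at least $m$ elements.
For $i,i'$ in this class and $j$ in another block, $|a_{ii'}|\leq\eps\min(|a_{io}|,|a_{io'}|)\leq\eps|a_{ij}|$.

\emph{Step 3: conclusion.}
If (1) fails for $b$, order a large set of indices so that $b_{io}$ is falling.
By Step 2, it contains $d$ clusters for $a$ of size $2$.
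Let $i<j$ be the later members of two of them, and let $k<i$ be the partner of $i$.
Then $|a_{ki}|,|a_{kj}|=O(|a_{ij}|)$, so
\[
\|z_{ij}\|\leq\frac{12}{|t_{ki}|}+\frac{12}{|t_{kj}|}=O\Bigl(\Bigl|\frac{a_{ij}}{b_{ko}}\Bigr|\Bigr).
\]
Since $|b_{ij}|\leq\eps|b_{ko}|$, we get $w_{ij}=O(\eps)$, contradicting \eqref{eq:small}.
This proves (1) for $b$, and hence for $t_{io}=b_{io}/a_{io}$.
For (2), refine by the Erd\H{o}s--Szekeres theorem so that $a_i$ and $b_i$ are both monotone, and carry out Step 2 for both sequences at once.
\end{proof}

Taking second differences between clusters gives an orthogonality relation.

\begin{lemma}\label{pairs}
If the configuration is large, then there are a large set $X$ of indices and, for each $i\in X$, vectors $U_i,Z_i\in\R^{d-2}$, not both zero, such that for distinct $i,j\in X$,
\begin{equation}\label{eq:orth}
\langle U_i-t_{ij}Z_i,\,U_j-t_{ij}Z_j\rangle=O(\eps)\,(\|U_i\|+\|t_{ij}Z_i\|)\,(\|U_j\|+\|t_{ij}Z_j\|).
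\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choosing pairs.}
We find a large family of clusters, and distinct indices $i,i'$ in each of them, such that for every $j$ in another cluster
\begin{equation}\label{eq:good}
|b_{i'i}/b_{ij}|=O(\eps)\,(\|u_{i'i}\|+\|t_{ij}z_{i'i}\|).
\end{equation}
Let $\eta>0$ be a small absolute constant; we may assume $\eps\leq\eta$.
Take a large family of large clusters, and let $\ell(Y)=\max_{k,l\in Y}|b_{kl}|$ for a cluster $Y$.
Suppose that every cluster $Y$ contains $i,i'$ with $\|u_{i'i}\|>\eta|b_{i'i}|/\ell(Y)$.
Then \eqref{eq:good} holds, because $\ell(Y)\leq 2\eps|b_{ij}|$.

Otherwise, some cluster $Y$ satisfies $\|u_{kl}\|\leq\eta|b_{kl}|/\ell(Y)$ for all $k,l\in Y$.
Fix any $i\in Y$.
For $k\in Y\setminus\{i\}$, put
\[
\kappa_k=1/|t_{ki}b_{ki}|,\qquad\hat w_k=\sgn(t_{ki}b_{ki})\,w_{ki}.
\]
We have $\nu_{ki}=-w_{ki}+O(\eta)$, so $\|\hat w_k\|=1+O(\eta)$; constants in $O(\eta)$ do not depend on $\eta$.
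Write $k\succ l$ if $|b_{li}|\leq\eta|b_{ki}|$.
We claim that
\begin{equation}\label{eq:angle}
\frac{\kappa_l}{\kappa_k}\langle\hat w_k,\hat w_l\rangle=-1+O(\eta)\qquad\text{if $k\succ l$ and $\kappa_l\leq 2\kappa_k$.}
\end{equation}
Put $p=t_{ki}/t_{li}$ and $q=b_{li}/b_{ki}$, so that $|q|\leq\eta$, $|p/q|=\kappa_l/\kappa_k\leq 2$, and $\|u_{li}\|\leq\eta|q|$.
With base pair $(k,i)$, the pair $(k,l)$ has $\tau=0$ and $\tau'=(pq,q,u_{li},pw_{li})=O(|q|)$.
By \eqref{eq:nu} and \eqref{eq:E},
\[
\nu_{kl}-\nu_{ki}=qw_{ki}+pw_{li}+O(\eta|q|),\qquad\|\nu_{kl}\|^2-\|\nu_{ki}\|^2=O(\eps^2|q|).
\]
Hence $q+p\langle w_{ki},w_{li}\rangle=O(\eta|q|)$, which is \eqref{eq:angle}.

It follows that $k\succ l$ always implies $\kappa_l\geq 0.9\kappa_k$.
Furthermore, $k\succ l\succ m$ implies $\kappa_m\geq 1.5\kappa_k$.
Indeed, otherwise the three ratios $\kappa_l/\kappa_k$, $\kappa_m/\kappa_l$, $\kappa_m/\kappa_k$ are at most $5/3$, and \eqref{eq:angle} gives
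\[
\|\hat w_k+\hat w_l+\hat w_m\|^2\leq 3-6\cdot\tfrac35+O(\eta)<0.
\]

Now take a new large family of large clusters inside $Y$.
In each of them, form nested sets $Y_0\supset Y_1\supset\cdots$ by repeatedly bisecting the interval spanned by the numbers $b_k$ and keeping the more populous half, stopping while at least two indices remain.
Choose $i$ in the last set.
The quantity $\max_{k\in Y_s}|b_{ki}|$ lies between $\ell(Y_s)/2$ and $\ell(Y_s)$.
Taking a maximizer for every $\lceil\log_2(2/\eta)\rceil$-th value of $s$, we obtain a chain $k_1\succ\dots\succ k_h$ in the cluster.
As the cluster is large, $h$ exceeds any prescribed constant multiple of $\log(1/\eps)$.
Put $i'=k_h$.
For $j$ in another of the new clusters we have $j\succ k_1$, so $\kappa_{i'}\geq\kappa_j/\eps$.
This proves \eqref{eq:good}, since
\[
\|t_{ij}z_{i'i}\|=\frac{\kappa_{i'}}{\kappa_j}\Bigl|\frac{b_{i'i}}{b_{ij}}\Bigr|\,\|\hat w_{i'}\|.
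\]

\emph{Step 2: the second difference.}
Let $X$ consist of the chosen indices $i$, and put $U_i=u_{i'i}$, $Z_i=z_{i'i}$.
These are not both zero, as $\nu_{i'i}\neq 0$.
For distinct $i,j\in X$, let $\tau,\tau'$ describe $(i',j')$ with base pair $(i,j)$.
Then $|\alpha|,|\beta|\leq\eps$, $\|U\|\leq 4$, and $\|W\|\leq\|w_{ij}\|+|t_{ij}/t_{i'j}|\,\|w_{i'j}\|\leq 100$.
We claim that
\begin{equation}\label{eq:mu}
\mu:=|\alpha|+|\beta|=O(\eps\lambda),\qquad\text{where }\lambda:=\|U\|+\|W\|.
\end{equation}
For $\beta$ this is \eqref{eq:good}.
For $\alpha$ it is clear if $\|U\|\geq 1/2$.
Otherwise $\|w_{i'i}\|\geq 1/2$, and $\|W\|=|\alpha/\beta|\,\|w_{i'i}\|\geq|\alpha|/(2\eps)$.
The same bounds hold for $\tau'$, with $\mu',\lambda'$ defined analogously.

By \eqref{eq:nu}, we can write
\[
\|\nu\|^2=\|\nu_{ij}+(U-W)-(U'-W')\|^2+(\beta-\beta'-\alpha+\alpha')\,f(\tau,\tau'),
\]
where the function $f$ and its first two derivatives are $O(1)$.
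By \eqref{eq:E}, the function $(s,s')\mapsto(\|\nu\|^2-\mathcal E)(s\tau,s'\tau')$ equals $1$ at the four corners of $[0,1]^2$.
So its mixed second derivative has integral zero over this square, that is,
\[
0=-2\langle U-W,U'-W'\rangle+O\bigl(\mu\|\tau'\|+\mu'\|\tau\|+\eps^2\|\tau\|\|\tau'\|\bigr).
\]
By \eqref{eq:mu}, the error is $O(\eps\lambda\lambda')$. This is \eqref{eq:orth}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{regimes} (1)]
We first treat lines meeting the ball of radius $2$ about the origin.
Write $L_i=y_i+\R x_i$ with $\|x_i\|=1$ and $\|y_i\|\leq 2$.
For a pair $i,j$, abbreviate
\[
A=\|x_{ij}\|^2,\quad B=\langle x_{ij},y_{ij}\rangle,\quad B'=\langle x_i+x_j,y_{ij}\rangle,\quad Y=\|y_{ij}\|^2.
\]
For $i\neq j$, the vectors $x_i-x_j$ and $x_i+x_j$ are non-zero and orthogonal, so
\[
1=\dist(L_i,L_j)^2=Y-\frac{B^2}{A}-\frac{B'^2}{4-A}.
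\]
Clearing denominators gives
\[
A+B^2=AN_{ij},\qquad N_{ij}:=\tfrac14\bigl((4-A)Y+A+B^2-B'^2\bigr).
\]
The matrix $N$ is symmetric with zero diagonal.
Its entry $N_{ij}$ is a fixed linear combination of products of at most two inner products among $x_i,y_i,x_j,y_j$.
Each such product has the form $\langle\xi_i,\zeta_j\rangle$ with bounded vectors in $\R$, $\R^d$, or $\R^d\otimes\R^d$.
So $N$ is $(O(1),O(d^2))$-tame.
By Lemma \ref{entropy}, any ball of radius $2$ meets at most $n_0=d^{O(1)}$ lines.

Now consider the lines meeting the ball of radius $R$ about the origin, and choose $\|y_i\|\leq R$.
Let $\delta$ be the largest sine of an angle between two of them.
This sine satisfies the triangle inequality.
Hence one member $L_o$ of an extremal pair makes an angle of sine at least $\delta/2$ with at least half of the lines.
For such a line $L_i$, write $P_{oi}=y_o+s_ix_o$.
Then $1=\dist(P_{oi},L_i)\geq|s_i|\delta/2-2R$, so $|s_i|\leq 6R/\delta$.
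Moreover, if $|s-s_i|\leq 1/\delta$, then $\dist(y_o+sx_o,L_i)\leq 2$.
Thus there are at most $13R$ balls of radius $2$ which together meet all these lines, and the original ball meets at most $26Rn_0$ lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regimes} (2)]
In the notation of Section \ref{sec:sparse}, it suffices to show that a $(1/\eps)$-sparse configuration cannot be large.
Suppose that it is, and apply Lemma \ref{pairs}.
Write $\hat U_i=U_i/\|U_i\|$ and $\hat Z_i=Z_i/\|Z_i\|$ whenever these are defined.
By \eqref{eq:orth} and (F3), fewer than $d$ indices have $U_i=0$, and fewer than $d$ have $Z_i=0$.
Discard them, and order the others by increasing $T_i=\|U_i\|/\|Z_i\|$.
By (F1), we may assume that $T_i$ is rising or flat.

\emph{Case 1: $T_i$ is rising.}
Applying (F2) twice to the points $(a_i,b_i,T_i)$, we may assume that one of
\[
|t_{ij}|\leq\eps T_i,\qquad|t_{ij}|\geq T_j/\eps,\qquad\eps T_i<|t_{ij}|<T_j/\eps
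\]
holds for all $i<j$.
In the first two cases, \eqref{eq:orth} gives $\langle\hat U_i,\hat U_j\rangle=O(\eps)$ or $\langle\hat Z_i,\hat Z_j\rangle=O(\eps)$, respectively, contradicting (F3).
In the third case, let $o$ be the last index.
By Lemma \ref{scales} (1), we may refine the other indices so that $T\leq|t_{io}|\leq 2T$ for some $T$.
Then $\|z_{ij}\|\leq\|z_{io}\|+\|z_{jo}\|\leq 24/T$.
The last of these indices, $k$, satisfies $\eps T_k\leq|t_{ko}|\leq 2T$.
After discarding $k$ and its two predecessors, we have $|t_{ij}|\leq T_j/\eps\leq\eps^2T_k\leq 2\eps T$ for $i<j$.
So $w_{ij}=O(\eps)$, contradicting \eqref{eq:small}.

\emph{Case 2: $T_i$ is flat.}
Let $T$ be one of the $T_i$, and put $s_{ij}=t_{ij}/T$.
Then \eqref{eq:orth} gives
\begin{equation}\label{eq:flat}
\langle\hat U_i-s_{ij}\hat Z_i,\,\hat U_j-s_{ij}\hat Z_j\rangle=O(\eps)(1+s_{ij}^2).
\end{equation}
Refine so that $\langle\hat U_i,\hat Z_i\rangle=\sigma+O(\eps)$ for a fixed $\sigma\in[-1,1]$, and put $\rho=\sqrt{1-\sigma^2}$.

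Suppose that $\rho\geq\eps^{1/4}$.
Let $E_i$ be the matrix with columns $(\hat U_i-\sigma\hat Z_i)/\rho$ and $\hat Z_i$, and let $x_i=(\rho a_i,\ \sigma a_i-b_i/T)\in\R^2$.
The points $x_i$ are distinct, and $E_i^TE_i=I+O(\eps^{1/2})$.
For $k\in\{i,j\}$, we have
\[
E_kx_{ij}=a_{ij}(\hat U_k-s_{ij}\hat Z_k),\qquad\|x_{ij}\|^2=a_{ij}^2\bigl(\rho^2+(s_{ij}-\sigma)^2\bigr).
\]
So \eqref{eq:flat} gives $\langle E_ix_{ij},E_jx_{ij}\rangle=O(\eps^{1/2})\|x_{ij}\|^2$.
Any $d^{C_0}$ of the indices now contradict Lemma \ref{frames}.

Suppose finally that $\rho<\eps^{1/4}$.
Then $|\sigma|\geq 1/2$ and $\hat U_i=\sigma\hat Z_i+O(\eps^{1/4})$, so \eqref{eq:flat} gives
\[
(s_{ij}-\sigma)^2\langle\hat Z_i,\hat Z_j\rangle=O(\eps^{1/4})(1+s_{ij}^2).
\]
By (F2), we may assume that $|s_{ij}-\sigma|\geq\eps^{1/16}$ holds for all pairs or for none.
In the first case, $\langle\hat Z_i,\hat Z_j\rangle=O(\eps^{1/8})$.
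In the second, $w_{ij}=\sigma Tz_{ij}+O(\eps^{1/16})$, so the points $u_i-\sigma Tz_i$ have pairwise distances $1+O(\eps^{1/16})$.
Both conclusions contradict (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lines with a given direction meet an orthogonal hyperplane in an equilateral set, so there are at most $d$ of them.
Keeping one line in each direction, we obtain a configuration of $n'\geq n/d$ lines.

Put $R=d^{C_1}$ and $m=R+1$, and suppose that $n'>m^3R^2+2$.
Choose $m$ distinct lines of the configuration uniformly at random.
For any $i\neq j$, at most $R^2$ lines pass within distance $R$ of $P_{ij}$, by Theorem \ref{regimes} (1).
Hence the expected number of ordered triples of distinct chosen lines with $\dist(P_{ij},L_k)<R$ is at most $m^3R^2/(n'-2)<1$.
Some choice is therefore an $R$-sparse configuration of $R+1$ lines, contradicting Theorem \ref{regimes} (2).
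We conclude that $n\leq d(m^3R^2+2)=d^{O(1)}$.
\end{proof}

\begin{remark}
Counting parameters suggests that $N_d$ grows linearly \cite{SZ}, and our method does not decide this.
We have also treated only congruent cylinders.
For arbitrary radii, Solymosi and Zahl \cite{SZ} proved the bound $20(d+1)\cdot 7^{2d-2}$, and we do not know whether a polynomial bound holds in that generality.
\end{remark}

\end{document}
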